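\documentclass[a4paper,10pt]{article}
\usepackage[margin=75pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}

\title{Correlations of $\alpha n^\theta$ Modulo One: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix $m\ge 2$ and $\alpha>0$. We give a short proof that the $m$-point correlation of $(\alpha n^\theta \bmod 1)_{n>0}$ is Poissonian, with a power-saving error term, whenever $0<\theta<1/(m^2-1)$. This contains the theorem of Lutsko and Technau (2021), where $m\geq 3$ and $\theta<1/(m^2+m-1)$. The main observation is that two nearby points of the sequence have different indices exactly when they lie on different turns around the circle. The proof needs no combinatorial completion, no dyadic decomposition and no stationary phase. It quotes only Poisson summation and van der Corput's lemma.
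\end{abstract}

\section{Introduction}

Fix an integer $m\ge2$ and a test function $f\in C_c^\infty(\R^{m-1})$. Write $[N]:=\{1,\dots,N\}$, and for $\vect z\in\R^m$ put $\Delta\vect z:=(z_1-z_2,\dots,z_{m-1}-z_m)$. The \emph{$m$-point correlation} of a real sequence $(y(n))_{n>0}$, taken modulo one, is
\begin{equation}\label{eq:R}
R^{(m)}(N,f):=\frac1N\sum_{\vect n\in[N]^m}^{\ast}\ \sum_{\vect k\in\Z^{m-1}} f\big(N(\Delta y(\vect n)-\vect k)\big).
\end{equation}
Here $y(\vect n):=(y(n_1),\dots,y(n_m))$, and the star restricts the sum to vectors with pairwise different entries. The correlation is \emph{Poissonian} if, for every such $f$,
\[
R^{(m)}(N,f)\longrightarrow \mathbf E(f):=\int_{\R^{m-1}}f(\vect x)\rd\vect x\qquad(N\to\infty).
\]
This paper concerns the sequence
\[
y(n):=\alpha n^\theta .
\]

\begin{theorem}\label{thm:main}
Let $m\ge2$, $\alpha>0$ and $0<\theta<1/(m^2-1)$. Then, for every $f\in C_c^\infty(\R^{m-1})$,
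\[
R^{(m)}(N,f)=\mathbf E(f)+O\Big(N^{-\theta}+N^{\frac{(m^2-1)\theta-1}{m}}\log N\Big).
\]
In particular, the $m$-point correlation of $(\alpha n^\theta\bmod 1)_{n>0}$ is Poissonian.
\end{theorem}

\begin{remark}
Lutsko and Technau \cite{LT21} proved the convergence for $m\ge3$, $\alpha>0$ and $0<\theta<1/(m^2+m-1)$. Their proof works with the signed differences in \eqref{eq:R}, although their introduction displays distances to the nearest integer. Using such distances amounts, for large $N$, to replacing $f(\vect x)$ by $f(|x_1|,\dots,|x_{m-1}|)$. This is covered too: by approximation from above and below, the convergence extends to continuous functions of compact support, and to indicator functions of boxes.
\end{remark}

Our aim is a simple proof. The wider range, for example $\theta<1/8$ in place of $\theta<1/11$ for triple correlations, is a by-product. It remains far from the range $\theta<1/m$ conjectured in \cite{LT21}.

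\medskip
\textbf{Turns Instead of Indices:} The points $y(1),\dots,y(N)$ wind about $\alpha N^\theta$ times around the circle, and on any one turn they are much more than $1/N$ apart. So the star in \eqref{eq:R} says precisely that the $m$ points lie on different turns. In this form the condition is unaffected by Poisson summation in $\vect n$, and it guarantees that every non-zero frequency oscillates. By contrast, \cite{LT21} removes the star and applies the $B$-process twice. This produces diagonal terms, which must be evaluated and matched with a sum over set partitions. No such terms arise here.

\subsection{History}

Rudnick and Sarnak \cite{RS98} obtained Poissonian pair correlation for integers $\theta\ge2$ and almost every $\alpha$. Non-integer exponents were treated, again for almost every $\alpha$, in \cite{AEBM21,RT21}. Results valid for every $\alpha>0$ begin with Lutsko, Sourmelidis and Technau \cite{LST25}, who allowed $\theta<14/41$. Radziwi\l\l{} and Shubin \cite{RS24} reached $\theta<43/117$, and Wang \cite{Wan26} reached $\theta<77/208$. Thus for $m=2$ our range is not new.

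For $m\ge3$, Technau and Yesha \cite{TY23} dealt with $n^\theta$ for almost every large $\theta$. For fixed small $\theta$, the only proof we know of is that of \cite{LT21}, whose authors later treated $\alpha(\log n)^A$ with $A>1$ as well \cite{LT22}. Wang \cite{Wan26} has announced a range larger than ours, namely $\theta\le1/(2m-1)$ for $3\le m\le8$ and $\theta\le 4/(3m^{3/2})$ for $m\ge9$. The proof is deferred to a sequel, which we have not seen.

Several of our ingredients come from earlier work. We take from \cite{LT21} the auxiliary shift $s$ (see also \cite{Mar07}). We also take from there the plan of bounding integrals with phase $\sum_i r_i(s+h_i)^{1/\theta}$ by showing that one of the first $m$ derivatives is always large. This \emph{repulsion principle} goes back to \cite{TY23}. In place of the Vandermonde matrices of those papers, we use the induction behind the classical proof of Descartes' rule of signs \cite[Part Five, Ch.~1]{PS76}.

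Inverting the sequence and linearizing it on each turn appears in the work of Elkies and McMullen \cite{EM04} on $\sqrt n$, and of Marklof and Str\"ombergsson \cite{MS13} on $\log n$. For pair correlations, Wang \cite{Wan26} and Yesha \cite{Yes26} likewise solve for an index before using Fourier analysis. Finally, Fourier expansion followed by oscillatory integral bounds is a standard way to count lattice points near a curve; see, for example, \cite{HS25}.

\subsection{Plan of Paper}

Section \ref{s:prelim} states the two textbook facts that we use. The argument is the same for every $m$, and does not rely on correlations of lower order.

\medskip\noindent
\underline{Step 1:} In Section \ref{s:invert} we move the star from the indices to the turns. We then linearize the sequence on each turn and apply Poisson summation once.

\medskip\noindent
\underline{Step 2:} In Section \ref{s:main} we check that the zero frequency gives $\mathbf E(f)$.

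\medskip\noindent
\underline{Step 3:} In Section \ref{s:nonzero} we bound all other frequencies by van der Corput's lemma. Section \ref{s:proof} adds up the estimates.

\medskip
\textbf{Notation:} We write $e(x):=e^{2\pi i x}$, $\widehat F(\boldsymbol\xi):=\int F(\vect x)e(-\vect x\cdot\boldsymbol\xi)\rd\vect x$ and $\vect 1:=(1,\dots,1)$. Constants implied by $O$ and $\ll$ may depend on $\alpha,\theta,m,f$, and $N$ is large in terms of these. Put
\[
\gamma:=1/\theta,\qquad H:=\alpha N^\theta,\qquad g(t):=(t/\alpha)^\gamma=N(t/H)^\gamma\quad(t>0).
\]
Thus $g$ is the inverse function of $y$, and it maps $[\alpha,H]$ onto $[1,N]$. The hypothesis on $\theta$ gives $\gamma>m^2-1\ge2m-1$. We also need the weight
\[
w(t):=\frac{g'(t)}{N}=\frac{\gamma}{H}\Big(\frac tH\Big)^{\gamma-1}\quad\text{for }t\in[\alpha,H],\qquad w(t):=0\quad\text{otherwise}.
\]
It increases on $[\alpha,H]$, is at most $\gamma/H$, and has integral $1-1/N$.

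\section{Preliminaries}\label{s:prelim}

The first tool is the Poisson summation formula \cite[Ch.~VII, \S2]{SW71}, written for a translated and dilated function.

\begin{lemma}[Poisson summation]\label{lem:poisson}
If $F\in C_c^\infty(\R^m)$, $\vect x\in\R^m$ and $w_1,\dots,w_m>0$, then
\[
\sum_{\vect n\in\Z^m}F\Big(\frac{n_1-x_1}{w_1},\dots,\frac{n_m-x_m}{w_m}\Big)
=w_1\cdots w_m\sum_{\vect r\in\Z^m}\widehat F(r_1w_1,\dots,r_mw_m)\,e(-\vect r\cdot\vect x).
\]
\end{lemma}

The second is \cite[Ch.~VIII, Prop.~2]{Ste93}.

\begin{lemma}[van der Corput]\label{lem:vdc}
Let $k\ge1$, and let $\Phi$ be a smooth real function with $|\Phi^{(k)}|\ge\lambda>0$ on a bounded open interval $J$. If $k=1$, suppose also that $\Phi'$ is monotone. Then $\int_Je(\Phi(u))\rd u\ll\lambda^{-1/k}$, with a constant depending only on $k$.
\end{lemma}

\section{Inverting the Sequence}\label{s:invert}

\subsection{Setup of the Problem}

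Fix $\psi\in C_c^\infty(\R)$ with integral $1$, and set $F(\vect z):=f(\Delta\vect z)\psi(z_m)$. Then $F$ is smooth and supported in some cube $[-C,C]^m$ with $C\geq 1$. Moreover,
\begin{equation}\label{eq:F}
\widehat F(\vect 0)=\mathbf E(f),\qquad \int_\R F\big(N(\vect z-s\vect 1)\big)\rd s=\frac1Nf(N\Delta\vect z).
\end{equation}
For $\vect t\in\R^m$ define
\[
S(\vect t):=\sum_{\vect n\in[N]^m}F\big(N(y(\vect n)-\vect t)\big).
\]
By the mean value theorem, different $n,n'\in[N]$ satisfy
\begin{equation}\label{eq:sep}
N|y(n)-y(n')|\ge\theta H>4C .
\end{equation}
Hence $S(\vect t)$ has at most one non-zero term, and $S(\vect t)\ll1$.

Let $\cH$ be the set of $\vect h\in\Z^m\cap[-H,H]^m$ with pairwise different entries and $h_m=0$. Thus $\#\cH\ll H^{m-1}$. For $\vect h\in\cH$ let
\[
J_{\vect h}:=\{s\in\R:\ \vect h+s\vect 1\in[\alpha,H]^m\}.
\]
This is a compact interval, possibly empty, of length at most $H$.

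\begin{lemma}\label{lem:turns}
We have
\[
R^{(m)}(N,f)=\sum_{\vect h\in\cH}\int_{J_{\vect h}}S(\vect h+s\vect 1)\rd s+O(H^{m-1}/N).
\]
\end{lemma}

\begin{proof}
Each $\vect k\in\Z^{m-1}$ equals $\Delta\vect h$ for exactly one $\vect h\in\Z^m$ with $h_m=0$. So, by \eqref{eq:F},
\[
R^{(m)}(N,f)=\sum_{\substack{\vect h\in\Z^m\\ h_m=0}}\int_\R\ \sum^{\ast}_{\vect n\in[N]^m}F\big(N(y(\vect n)-\vect h-s\vect 1)\big)\rd s .
\]
In a non-zero term we have $|y(n_i)-h_i-s|\le C/N$ for every $i$, and therefore
\[
\big|(y(n_i)-y(n_j))-(h_i-h_j)\big|\le 2C/N\qquad\text{for all }i,j.
\]
If $n_i=n_j$, this forces the integer $h_i-h_j$ to vanish. If $h_i=h_j$, it forces $n_i=n_j$, by \eqref{eq:sep}. So the star may be moved from $\vect n$ to $\vect h$. Taking $j=m$ also gives $|h_i|\le H-\alpha+2C/N\le H$. Thus
\[
R^{(m)}(N,f)=\sum_{\vect h\in\cH}\int_\R S(\vect h+s\vect 1)\rd s .
\]
The integrand is bounded, and vanishes unless $\vect h+s\vect 1\in[\alpha-C/N,H+C/N]^m$. The $s\notin J_{\vect h}$ with this property form a set of measure at most $2C/N$.
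\end{proof}

\subsection{Applying Poisson Summation}

Near a point $t$, the values $y(n)$ are close to an arithmetic progression. The next lemma makes this replacement, and also removes the restriction to $[N]^m$.

\begin{lemma}\label{lem:linear}
Uniformly for $\vect t\in[\alpha,H]^m$,
\[
S(\vect t)=\sum_{\vect n\in\Z^m}F\Big(\frac{n_1-g(t_1)}{w(t_1)},\dots,\frac{n_m-g(t_m)}{w(t_m)}\Big)+O(1/N).
\]
\end{lemma}

\begin{proof}
Since $g(t_i)\in[1,N]$ and $Cw(t_i)<1$, only $\vect n\in[N]^m$ contribute on the right. For $t\in[\alpha,H]$ consider the increasing function
\[
L_t(z):=\frac{g(t+z/N)-g(t)}{w(t)}=\frac{Nt}{\gamma}\Big(\Big(1+\frac z{Nt}\Big)^{\gamma}-1\Big),\qquad z>-Nt .
\]
As $t\ge\alpha$, Taylor's theorem gives $L_t(z)=z+O(1/N)$ for $|z|\le2C$. By monotonicity, it follows that $|L_t(z)|>C$ for $|z|>2C$.

Now let $\vect n\in[N]^m$ and $\vect z:=N(y(\vect n)-\vect t)$. The terms indexed by $\vect n$ on the two sides are $F(\vect z)$ and $F(L_{t_1}(z_1),\dots,L_{t_m}(z_m))$. Both vanish unless $\vect z\in[-2C,2C]^m$. By \eqref{eq:sep} this leaves at most one $\vect n$, and for it the two terms differ by $O(1/N)$.
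\end{proof}

We insert Lemma \ref{lem:linear} into Lemma \ref{lem:turns} and apply Lemma \ref{lem:poisson}. The resulting series converges uniformly on $J_{\vect h}$, because $\widehat F$ is a Schwartz function and $w\ge w(\alpha)>0$ on $[\alpha,H]$. Hence
\begin{equation}\label{eq:expansion}
R^{(m)}(N,f)=\sum_{\vect h\in\cH}\sum_{\vect r\in\Z^m}I(\vect h,\vect r)+O(H^m/N),
\qquad
I(\vect h,\vect r):=\int_{J_{\vect h}}A_{\vect h,\vect r}(s)\,e(\varphi_{\vect h,\vect r}(s))\rd s .
\end{equation}
With the abbreviation $w_j=w_j(s):=w(s+h_j)$, the amplitude and the phase are
\[
A_{\vect h,\vect r}(s):=w_1\cdots w_m\,\widehat F(r_1w_1,\dots,r_mw_m),
\qquad
\varphi_{\vect h,\vect r}(s):=-N\sum_{j=1}^m r_j\Big(\frac{s+h_j}{H}\Big)^{\gamma}.
\]

\section{Extracting the Main Term}\label{s:main}

\begin{lemma}\label{lem:main}
We have $\sum_{\vect h\in\cH}I(\vect h,\vect 0)=\mathbf E(f)+O(1/H)$.
\end{lemma}

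\begin{proof}
Recall that $w$ vanishes outside $[\alpha,H]$. Cutting $\R$ into unit intervals, we find
\[
\sum_{\vect h\in\cH}I(\vect h,\vect 0)
=\mathbf E(f)\sum^{\ast}_{\substack{\vect h\in\Z^m\\h_m=0}}\int_\R\prod_{j=1}^m w(s+h_j)\rd s
=\mathbf E(f)\int_0^1\sum^{\ast}_{\vect h\in\Z^m}\prod_{j=1}^m w(s+h_j)\rd s .
\]
Since $w$ is monotone on $[\alpha,H]$, we have $\sum_{h\in\Z}w(s+h)=\int w+O(\max w)=1+O(1/H)$. So without the star, the last sum over $\vect h$ would be $1+O(1/H)$. The vectors with a repeated entry contribute at most $\binom m2(\max w)\big(\sum_h w(s+h)\big)^{m-1}\ll1/H$ to it.
\end{proof}

\section{Bounding the Non-Zero Frequencies}\label{s:nonzero}

Every remaining term of \eqref{eq:expansion} has $r_i\neq0$ for some $i$, and is covered by the following estimate.

\begin{proposition}\label{prop:nonzero}
For $\vect h\in\cH$ and $i\in[m]$,
\[
\sum_{\substack{\vect r\in\Z^m\\ r_i\ne0}}|I(\vect h,\vect r)|\ll B_i(\vect h)\log N,
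\qquad\text{where}\qquad
B_i(\vect h):=\frac{H}{(NH)^{1/m}}\prod_{j\ne i}\Big|\frac{h_j-h_i}{H}\Big|^{-1/m}.
\]
\end{proposition}

To use van der Corput's lemma, we need to know that the derivatives of the phase have few zeros and are never all small. One induction gives both facts.

\begin{lemma}[Repulsion]\label{lem:repulsion}
Let $\ell\ge1$ and $\beta>\ell-2$. Let $a_1,\dots,a_\ell$ be distinct reals, and let $c_1,\dots,c_\ell$ be reals with $c_1\ne0$. Let $J$ be an interval on which $0<u+a_j\le1$ for all $j$. Then $P(u):=\sum_{j\le\ell}c_j(u+a_j)^\beta$ has at most $\ell-1$ zeros in $J$, and
\[
\max_{0\le k<\ell}|P^{(k)}(u)|\gg|c_1|\,(u+a_1)^{\beta-\ell+1}\prod_{j=2}^{\ell}|a_j-a_1|\qquad(u\in J).
\]
The implied constant depends only on $\ell$ and $\beta$.
\end{lemma}

\begin{proof}
The case $\ell=1$ is clear. For $\ell\ge2$ we have $\beta>0$, so the induction hypothesis applies, with $\ell-1$ and $\beta-1$, to
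\[
Q(u):=(u+a_\ell)P'(u)-\beta P(u)=\sum_{j<\ell}\beta c_j(a_\ell-a_j)(u+a_j)^{\beta-1}.
\]
The derivative of $(u+a_\ell)^{-\beta}P(u)$ is $(u+a_\ell)^{-\beta-1}Q(u)$. By Rolle's theorem, $P$ has at most one more zero than $Q$. Furthermore $Q^{(k)}=(u+a_\ell)P^{(k+1)}+(k-\beta)P^{(k)}$, whence
\[
\max_{0\le k<\ell}|P^{(k)}(u)|\gg\max_{0\le k<\ell-1}|Q^{(k)}(u)|
\gg|c_1(a_\ell-a_1)|\,(u+a_1)^{\beta-\ell+1}\prod_{j=2}^{\ell-1}|a_j-a_1|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:osc}
Let $a_j$, $c_j$ and $J=[u_0,u_1]$ be as in Lemma \ref{lem:repulsion}, with $\ell=m$, and put $\Phi(u):=\sum_{j\le m}c_j(u+a_j)^\gamma$. Then
\[
\int_{u_0}^{u_1}e(\Phi(u))\rd u\ll\lambda^{-1/m},
\qquad\text{where}\qquad
\lambda:=|c_1|\,(u_0+a_1)^{\gamma-1}\prod_{j=2}^m|a_j-a_1| .
\]
\end{lemma}

\begin{proof}
As $J$ has length at most $1$, we may assume $\lambda\ge1$. Since $\gamma>2m-1$, Lemma \ref{lem:repulsion} applies to each of $\Phi',\dots,\Phi^{(m+1)}$. Apply it first to $\Phi'$, and note that $(u+a_1)^{\gamma-m}\ge(u_0+a_1)^{\gamma-1}$ on $J$. This gives a constant $\kappa=\kappa(m,\gamma)>0$ with
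\begin{equation}\label{eq:large}
\max_{1\le k\le m}|\Phi^{(k)}(u)|\ge\kappa\lambda\qquad(u\in J).
\end{equation}
Next, each of $\Phi'',\dots,\Phi^{(m+1)}$ has at most $m-1$ zeros. By Rolle's theorem, each equation $\Phi^{(k)}(u)=\pm\kappa\lambda$ with $1\le k\le m$ then has at most $m$ solutions. Cut $J$ at all these solutions and at the zeros of $\Phi''$. On each of the $O(1)$ resulting open intervals, $\Phi'$ is monotone and each of the $m$ functions $|\Phi^{(k)}|-\kappa\lambda$ has constant sign. By \eqref{eq:large}, one of them is positive. So Lemma \ref{lem:vdc} bounds the integral over this interval by $O(\lambda^{-1/k})=O(\lambda^{-1/m})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
We may assume that $J_{\vect h}=[s_0,s_1]$ is not empty, and we drop $\vect h$ from the subscripts. For $s\in[s_0,s_1]$ let $G_{\vect r}(s):=\int_s^{s_1}e(\varphi_{\vect r}(v))\rd v$. Integration by parts gives
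\begin{equation}\label{eq:parts}
I(\vect h,\vect r)=A_{\vect r}(s_0)G_{\vect r}(s_0)+\int_{s_0}^{s_1}A_{\vect r}'(s)G_{\vect r}(s)\rd s .
\end{equation}
Suppose $r_i\neq 0$. In $G_{\vect r}(s)$ substitute $v=Hu$, and apply Lemma \ref{lem:osc} with $a_j=h_j/H$, $c_j=-Nr_j$ and $u_0=s/H$, the index $i$ playing the role of $1$. Since $(u_0+a_i)^{\gamma-1}=Hw_i(s)/\gamma$, we get
\begin{equation}\label{eq:G}
G_{\vect r}(s)\ll B_i(\vect h)\,|r_iw_i(s)|^{-1/m}.
\end{equation}

We turn to the amplitude. Put $\xi_j:=r_jw_j$. From $w_j'=(\gamma-1)w_j/(s+h_j)$ we obtain
\[
A_{\vect r}'(s)=w_1\cdots w_m\sum_{j=1}^m\frac{\gamma-1}{s+h_j}\Big(\widehat F(\boldsymbol\xi)+\xi_j\,\partial_j\widehat F(\boldsymbol\xi)\Big).
\]
As $\widehat F$ is a Schwartz function, it follows that
\begin{equation}\label{eq:A}
A_{\vect r}(s)\ll W_{\vect r}(s),\qquad
A_{\vect r}'(s)\ll W_{\vect r}(s)\sum_{j=1}^m\frac1{s+h_j},
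\qquad\text{where}\quad
W_{\vect r}(s):=\prod_{j=1}^m\frac{w_j}{1+(r_jw_j)^2}.
\end{equation}

It remains to sum over $\vect r$. Uniformly for $0<\delta\le1$, comparison with an integral shows that
\[
\sum_{r\in\Z}\frac{\delta}{1+(r\delta)^2}\le1+\pi,
\qquad
\sum_{r\ne0}\frac{\delta\,|r\delta|^{-1/m}}{1+(r\delta)^2}\le2\int_0^\infty\frac{x^{-1/m}}{1+x^2}\rd x\ll1 .
\]
We use the second bound for $r_i$ and the first for the other coordinates, with $\delta=w_j$ in the $j$-th coordinate. By \eqref{eq:G}, this gives $\sum_{\vect r:\,r_i\ne0}W_{\vect r}(s)|G_{\vect r}(s)|\ll B_i(\vect h)$ for every $s\in[s_0,s_1]$. Hence, by \eqref{eq:parts} and \eqref{eq:A},
\[
\sum_{\vect r:\,r_i\ne0}|I(\vect h,\vect r)|\ll B_i(\vect h)\Big(1+\sum_{j=1}^m\int_{s_0}^{s_1}\frac{\mathrm{d}s}{s+h_j}\Big).
\]
Each of these integrals is at most $\log(H/\alpha)=\theta\log N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

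Fix $i\in[m]$. Because $h_m=0$, a vector $\vect h\in\cH$ is determined by the $m-1$ differences $h_j-h_i$ with $j\ne i$. These are non-zero integers of size at most $2H$. Since $m\geq 2$, we have $\sum_{0<|d|\le2H}|d/H|^{-1/m}\ll H$, and so
\[
\sum_{\vect h\in\cH}B_i(\vect h)\ll\frac{H^m}{(NH)^{1/m}} .
\]
Now \eqref{eq:expansion}, Lemma \ref{lem:main} and Proposition \ref{prop:nonzero} yield
\[
R^{(m)}(N,f)-\mathbf E(f)\ll\frac1H+\frac{H^m}{N}+\frac{H^m\log N}{(NH)^{1/m}} .
\]
The last term dominates the middle one, as $(NH)^{1/m}\le N$. Finally $H=\alpha N^\theta$, so $H^m(NH)^{-1/m}\ll N^{((m^2-1)\theta-1)/m}$. This is the stated error term, and it tends to zero because $0<\theta<1/(m^2-1)$. \qed

\begin{remark}
The gain in range comes from integrating over all of $J_{\vect h}$ at once. Estimating each unit interval separately would cost a factor $H$, which turns $m^2-1$ into the $m^2+m-1$ of \cite{LT21}.
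\end{remark}

\end{document}
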